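\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{subsection}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}

\begin{document}
\title{Exact asymptotics of Bohr radii for $\ell_p$ and Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Bohr radius of the unit ball of the Lorentz space $\ell_{r,s}^n$ up to a factor $1+o(1)$, with an explicit constant, for all $1<r<\infty$ and $1\le s\le\infty$. For $\ell_p^n$ with $1<p<2$, the radius is asymptotic to $\kappa_p(\log n/n)^{1-1/p}$, where $\kappa_p^p=\frac p2\max_{x>0}x^{-p}\log(1+x^2)$. The main new tool is a sampling inequality for tetrahedral coefficients whose loss is subexponential in the degree. We also find the order of the Bohr radius for every symmetric Banach sequence lattice whose fundamental function is $O(n/\log^c n)$ for some $c>0$.
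\end{abstract}

\maketitle

\section*{Introduction}

Bohr's theorem \cite{Bohr} says that the majorant series of a bounded holomorphic function on the unit disc is dominated by its supremum norm on the disc of radius $1/3$. In several variables the corresponding radius depends on the geometry of the domain. Local Banach space theory often gives its order of decay, but loses a factor exponential in the degree of the polynomials involved. This loss hides the leading constant. The purpose of this article is to remove it for the whole scale of Lorentz spaces.

\smallskip
\noindent{\bf The Bohr radius.}
Let $X_n=(\CC^n,\|\cdot\|)$ be a (quasi-)Banach lattice with open unit ball $B_{X_n}$, and let $J$ be a set of multi-indices. The Bohr radius $K(B_{X_n},J)$ is the supremum of all $0<t<1$ such that
\[
\sup_{z\in tB_{X_n}}\sum_{\alpha\in J}|c_\alpha z^\alpha|\le \sup_{z\in B_{X_n}}|f(z)|
\]
for every bounded holomorphic function $f=\sum_{\alpha\in J}c_\alpha z^\alpha$ on $B_{X_n}$. We omit $J$ when it consists of all multi-indices. Throughout, $J$ contains the set $\Lambda_T$ of tetrahedral multi-indices, that is, those with entries in $\{0,1\}$.

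After the work of Boas and Khavinson \cite{BK} and Boas \cite{Boas}, the order
\[
K(B_{\ell_p^n})\asymp\Big(\frac{\log n}{n}\Big)^{1-\frac1{\min\{p,2\}}}
\]
was established in \cite{DFOOS} for $p=\infty$ and by Defant and Frerick \cite{DF} in general; see also \cite{BDS}. Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} proved that
\begin{equation}\label{BPS}
K(B_{\ell_\infty^n})=(1+o(1))\sqrt{\frac{\log n}{n}}.
\end{equation}
The same formula holds for $p\ge2$. For $1<p<2$, to our knowledge, even the existence of a leading constant was unknown.

\smallskip
\noindent{\bf Lorentz spaces.}
Defant, Galicer, Mansilla, Masty{\l}o and Muro \cite[Subsection 3.3]{DGMMM} found the order of $K(B_{\ell^n_{r,s}},J)$ when $r>2$ or $s\le r$, and left a logarithmic gap otherwise. Defant, Galicer and Masty{\l}o \cite{DGM2} recently closed the gap. The order is that of $\ell_r^n$, except for $r=2<s$, where it is $(\log n)^{1-1/s}/\sqrt n$. A criterion in \cite[Subsection 2.6]{DGMMM} extends \eqref{BPS} to a class of lattices which includes $\ell_{r,s}$ for $2\le s\le r$.

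\smallskip
\noindent{\bf Summary of the results.}
Section 1 fixes notation and lists the classical inequalities that we use.

Section 2 deals with symmetric lattices. Put
\begin{equation}\label{LR}
L=\sup_{y\in B_{X_n}}\|y\|_1,\qquad
R_t=\sup\Big\{\sum_k|y_kw_k|:\ y\in B_{X_n},\ \|w\|_\infty\le1,\ \|w\|_2^2\le t\Big\}.
\end{equation}
Theorem~\ref{order} shows that
\[
K(B_{X_n},J)\asymp R_{\log(eL)}/L
\]
for every normalized symmetric Banach lattice with $L\ge(\log n)^c$. If the fundamental function has indices strictly between $1/2$ and $1$, Theorem~\ref{exact} gives the radius up to a factor $1+o(1)$ in terms of elementary symmetric polynomials. Its key ingredient is Lemma~\ref{sampling}.

Section 3 contains the main result, Theorem~\ref{main}, which gives the leading constant for all $1<r<\infty$ and $1\le s\le\infty$. A special case is
\begin{equation}\label{lp}
\lim_{n\to\infty}\frac{K(B_{\ell_p^n})}{(\log n/n)^{1-1/p}}
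=\Big(\frac p2\,\max_{x>0}\frac{\log(1+x^2)}{x^p}\Big)^{1/p},\qquad 1<p<2.
\end{equation}
For $p=3/2$ this is about $0.648$. For $2<r<s$ the constant is strictly larger than $1$, which corrects the value $1$ stated in \cite{DGMMM}; see Remark~\ref{correction}. We do not treat $r=1$, and we do not obtain the leading constant for arbitrary symmetric lattices.

Several ideas come from earlier work. The passage from Bohr radii to unconditional basis constants is from \cite{DGaM}. Random polynomials were used in this context in \cite{BK,Boas,Bayart12}. Elementary symmetric polynomials, their generating function, and random radii combined with hypercontractivity appear in the order estimates of \cite{DGM2}. Random partitions of the coordinates appear in \cite{DGM1}. Applying the Bohnenblust--Hille inequality in only a small part of the degree is the idea of \cite{BPS}.

\section{Background and notation}

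We write $z^*$ for the decreasing rearrangement of $(|z_k|)$, $\delta_k$ for the unit vectors, and $p'$ for the exponent conjugate to $p$. Operations on vectors are coordinatewise, and $z^A=\prod_{k\in A}z_k$. Integrals over tori use normalized Haar measure. For $1<r<\infty$ and $1\le s\le\infty$, the space $\ell_{r,s}$ carries its standard quasi-norm
\[
\|z\|_{r,s}=\big\|(k^{1/r-1/s}z_k^*)_k\big\|_s,
\]
which is a norm for $s\le r$.

We call $X$ \emph{admissible} if it is one of these spaces or a symmetric Banach sequence lattice with $\|\delta_1\|=1$. Its $n$th section is $X_n$, the closed unit ball of $X_n$ is $B$, and $\varphi(k)=\|\delta_1+\dots+\delta_k\|$. The letters $C,c$ denote positive constants which may depend on $X$ and change from line to line. Up to the end of Subsection~\ref{radii} they are absolute when $X$ is normed.

\begin{lemma}\label{adm}
If $X$ is admissible, then $\|\cdot\|$ is equivalent to a symmetric lattice norm and $\|z\|_\infty\le\|z\|\le\|z\|_1$. Moreover, for $0<\varepsilon\le1$,
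\begin{equation}\label{tri}
\|v+w\|\le1+C\varepsilon\quad\text{whenever }\|v\|\le1,\ \|w\|\le\varepsilon^3.
\end{equation}
\end{lemma}

\begin{proof}
Only $\ell_{r,s}$ with $s>r$ needs an argument. The equivalent norm is classical \cite[Chapter 4]{BS}. From $z_k^*\le k^{-1/r}\|z\|_r$ we get $\|z\|_\infty\le\|z\|_{r,s}\le\|z\|_r\le\|z\|_1$.

Let $d_z(u)=\#\{k:|z_k|>u\}$. Since $|v+w|\le\max\{(1+\varepsilon)|v|,2|w|/\varepsilon\}$, we have $d_{v+w}\le d_{(1+\varepsilon)v}+d_{2w/\varepsilon}$. For $s=\infty$, the identity $\|z\|^r=\sup_uu^rd_z(u)$ gives \eqref{tri}. For $s<\infty$, put $\sigma=s/r$. Then
\begin{equation}\label{layer}
\|z\|_{r,s}^s=\int_0^\infty\Phi(d_z(u))\,su^{s-1}du,\qquad \Phi(d)=\sum_{k\le d}k^{\sigma-1}.
\end{equation}
As $\sigma>1$, we have $d^\sigma/\sigma\le\Phi(d)\le d^\sigma$. Separating the cases $j\le\varepsilon i$ and $j>\varepsilon i$ gives $\Phi(i+j)\le(1+C\varepsilon)\Phi(i)+C\varepsilon^{-\sigma}\Phi(j)$. Hence $\|v+w\|^s\le(1+C\varepsilon)(1+\varepsilon)^s+C\varepsilon^{2s-\sigma}$, and $2s-\sigma\ge1$.
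\end{proof}

For a polynomial $P=\sum c_\alpha z^\alpha$, let $\|P\|=\sup_B|P|$ and $\M P(z)=\sum|c_\alpha z^\alpha|$. The unconditional basis constant of the monomials of degree $m$ is
\[
\chi_m=\sup\{\M P(z):\ P\text{ is $m$-homogeneous},\ \|P\|\le1,\ z\in B\}.
\]
Restricting to tetrahedral $P$ defines $\chi_m^T$. Since $B_{X_n}$ is a union of polydiscs,
\begin{equation}\label{chain}
K(B_{\ell_\infty^n})\le K(B_{X_n})\le K(B_{X_n},J)\le(\chi_m^T)^{-1/m},\qquad 1\le m\le n.
\end{equation}
Wiener's inequality, applied on complex lines, says that the homogeneous parts of a function $f$ bounded by $1$ satisfy $\|P_m\|\le1-|f(0)|^2$ for $m\ge1$ (see \cite{BK}). Consequently,
\begin{equation}\label{wiener}
\sum_{m\ge1}\chi_mt^m\le\frac12\quad\Longrightarrow\quad K(B_{X_n})\ge t.
\end{equation}

For an $m$-homogeneous polynomial $Q=\sum c_\alpha z^\alpha$ we use the Bohnenblust--Hille inequality of \cite{DFOOS} and the hypercontractive inequality of Weissler and Bayart \cite{Weissler,Bayart02}:
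\begin{equation}\label{BH}
\|(c_\alpha)\|_{\frac{2m}{m+1}}\le C^m\|Q\|_{L_\infty(\TT^n)},\qquad
\|Q\|_{L_2(\TT^n)}\le(2/q)^{m/2}\|Q\|_{L_q(\TT^n)}\quad(1\le q\le2).
\end{equation}
We also use Chernoff's bounds. If $S$ is a sum of independent variables with values in $[0,b]$ and $\EE S\le\mu$, then for $0<\varepsilon\le1$ and $\lambda\ge e^2$,
\begin{equation}\label{chernoff}
\PP(S\ge(1+\varepsilon)\mu)\le e^{-\varepsilon^2\mu/(3b)},\qquad \PP(S\ge\lambda\mu)\le e^{-\lambda\mu/b}.
\end{equation}

Finally, for $\omega\in[0,\infty)^n$ let $e_m(\omega)=\sum_{|A|=m}\omega^A$ and $h_m(\omega)=\sum_{|\alpha|=m}\omega^\alpha$. For every $\tau>0$,
\begin{equation}\label{sym}
e_m(\omega)\le\frac{\|\omega\|_1^m}{m!},\qquad
e_m(\omega)\le\tau^{-m}\prod_k(1+\tau\omega_k),\qquad
h_m(\omega)\le\frac{(\|\omega\|_1+m\|\omega\|_\infty)^m}{m!}.
\end{equation}
For the last bound, compare logarithms to see that $\prod_k(1-\omega_kx)^{-1}$ is dominated coefficientwise by $(1-\|\omega\|_\infty x)^{-\|\omega\|_1/\|\omega\|_\infty}$. In addition to \eqref{LR}, we set
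\[
\rho_m=\rho_m(X_n)=\sup_{y\in B}e_m(|y|^2)^{1/2},\qquad \Gamma_m=\frac{L^{m-1}}{m!\,\rho_m},\qquad 0\le m\le n.
\]

\section{Unconditionality and Bohr radii in symmetric lattices}

Throughout this section $X$ is admissible.

\subsection{Basic estimates}
We write $P_\beta=\partial^\beta P/\beta!$.

\begin{lemma}\label{cauchy}
Let $P$ be homogeneous of degree at most $m$, with $\|P\|\le1$. Then
\[
\Big|\sum_{|\beta|=l}P_\beta(v)w^\beta\Big|\le Cm^{3l}\quad(v,w\in B),\qquad \|P_\beta\|\le Cm^{4|\beta|}.
\]
\end{lemma}

\begin{proof}
By \eqref{tri}, $|P(v+tw)|\le(1+C/m)^m$ for $|t|=m^{-3}$. Cauchy's inequality in $t$ gives the first claim. If $|\beta|\le m$, then $B$ contains the polydisc of radius $1/m$ on the support of $\beta$. Cauchy's inequality in $w$ gives the second.
\end{proof}

\begin{lemma}\label{Rt}
For $1\le t\le u$ we have $1\le R_t\le R_u\le\sqrt{u/t}\,R_t$ and $R_t\le\min\{L,\sqrt{tL}\}$, with $R_t=L$ for $t\ge n$. For $1\le m\le n$ and $y\in B$, put
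\[
H(y)=\sum_{k\le m}y_k^*,\qquad T(y)=\Big(m\sum_{k>m}(y_k^*)^2\Big)^{1/2}.
\]
Then $H(y),T(y)\le R_m\le\max_B(H+T)$, and $\rho_m\le(CR_m/m)^m$.
\end{lemma}

\begin{proof}
The first assertions follow from the definition and $\|y\|_2^2\le\|y\|_1\le L$. The bounds $H(y)\le R_m\le\max_B(H+T)$ follow from the choice of an indicator $w$ and from Cauchy--Schwarz.

If $T(y)\le my^*_{m+1}$, then $T(y)\le H(y)$. Otherwise $w_k=my_k^*/T(y)$ for $k>m$, and $w_k=0$ for $k\le m$, is allowed in \eqref{LR}. In both cases $T(y)\le R_m$. Splitting $y^*$ after $m$ coordinates and using $1/j!\le e^m/m^j$, we get
\[
e_m(|y|^2)\le\sum_{j=0}^m\Big(\frac{R_m^j}{j!}\Big)^2\frac{(R_m^2/m)^{m-j}}{(m-j)!}\le(m+1)e^{3m}(R_m/m)^{2m}.\qedhere
\]
\end{proof}

\subsection{Estimates by random signs}
For convex balls, a Gaussian version of the next estimate is contained in the proof of \cite[Lemma 3.1]{DGM2}. We give a proof which does not need convexity.

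\begin{proposition}\label{signs}
For $2\le m\le n$,
\[
\chi_m^T\ge\frac{c\,\sup_{z\in B}e_m(|z|)}{\sqrt{m\log n}\;L\,\rho_{m-1}}.
\]
The supremum is at least $(L-m)^m/m!$ if $m\le L$, and at least $(L/m)^m$ if $X$ is normed.
\end{proposition}

\begin{proof}
Let $P=\sum_{|A|=m}\varepsilon_Az^A$ with independent random signs. Let $\mathcal N$ consist of the points of $B$ with coordinates in $n^{-3m}(\mathbb Z+i\mathbb Z)$. Rounding real and imaginary parts towards zero maps $B$ to $\mathcal N$. It changes $P$ by at most $2mn^{-2m}\le n^{1-m}\le\rho_{m-1}$.

For $y\in\mathcal N$, let $y^{[l]}$ retain the $2^l-1$ coordinates of largest modulus, with ties broken by index. The difference $P(y^{[l]})-P(y^{[l-1]})$ is a Rademacher sum whose coefficients have $\ell_2$-norm at most
\[
\|y^{[l]}-y^{[l-1]}\|_2\,\rho_{m-1}\le2^{(l-1)/2}y^*_{2^{l-1}}\rho_{m-1}.
\]
There are at most $\exp(C2^lm\log n)$ pairs $(y^{[l]},y^{[l-1]})$. By Hoeffding's inequality and a union bound, some choice of signs satisfies
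\[
|P(y^{[l]})-P(y^{[l-1]})|\le C\sqrt{m\log n}\;2^{l-1}y^*_{2^{l-1}}\rho_{m-1}
\]
for all $y\in\mathcal N$ and $l\ge1$. Since $\sum_l2^{l-1}y^*_{2^{l-1}}\le2L$, we obtain $\|P\|\le C\sqrt{m\log n}\,L\rho_{m-1}$. Also $\M P(z)=e_m(|z|)$.

If $z\in B$ and $\|z\|_1=L$, then choosing $m$ distinct indices one at a time gives $m!\,e_m(|z|)\ge(L-m)^m$. If $X$ is normed, averaging over permutations shows that $(L/n,\dots,L/n)\in B$, and we use $\binom nm\ge(n/m)^m$.
\end{proof}

\subsection{Estimates by random radii}\label{radii}

\begin{proposition}\label{random}
Let $z\in B$ have positive coordinates. Let $a=(a_k)$ have independent, bounded, nonnegative coordinates with $u_k=\EE a_k^2>0$, and put $\omega_k=(a_kz_k/u_k)^2$. If $P$ is $m$-homogeneous, $\|P\|\le1$ and $1\le l\le m$, then
\[
\M P(z)\le(Cm^3)^l\Big(1+\frac1l\Big)^{m/2}n^{\frac{l-1}2}\,\EE\big[\|a\|^{m-l}h_{m-l}(\omega)^{1/2}\big].
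\]
\end{proposition}

\begin{proof}
Put $q=2l/(l+1)$. Lemma~\ref{cauchy} and the first inequality in \eqref{BH}, on the polydisc with radii $z_k$, give
\[
\Big(\sum_{|\beta|=l}|z^\beta P_\beta(v)|^q\Big)^{1/q}\le(Cm^3)^l\|v\|^{m-l},\qquad v\in\CC^n.
\]
Take $v=a\theta$ and integrate the $q$th power over $\theta\in\TT^n$. Now apply the second inequality in \eqref{BH}, and H\"older's inequality over the at most $n^l$ indices $\beta$. This yields
\[
\sum_{|\beta|=l}z^\beta\|P_\beta(a\,\cdot)\|_{L_2(\TT^n)}\le(Cm^3)^l(1+1/l)^{m/2}n^{\frac{l-1}2}\|a\|^{m-l}.
\]
By independence and Jensen's inequality, $\EE a^{2\alpha}\ge u^\alpha$. Hence, by Cauchy--Schwarz, every $(m-l)$-homogeneous $Q=\sum c_\alpha z^\alpha$ satisfies
\[
\M Q(z)\le\EE\sum_\alpha|c_\alpha|a^\alpha(az/u)^\alpha\le\EE\big[\|Q(a\,\cdot)\|_{L_2(\TT^n)}h_{m-l}(\omega)^{1/2}\big].
\]
It remains to note that $\sum_{|\beta|=l}z^\beta\M P_\beta(z)=\binom ml\M P(z)$.
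\end{proof}

\begin{theorem}\label{rough}
For all $m,n\ge1$ we have $\chi_m\le C^m(L/R_m)^{m-1}$.
\end{theorem}

\begin{proof}
An equivalent renorming changes both sides by at most $C^m$, so we assume that $X$ is normed. Put $\gamma=L/R_m\ge1$. By continuity it suffices to bound $\M P(z)$ for positive $z\in B$. We use Proposition~\ref{random} with $l=1$. If $m\ge n$, take $a=z$ and use $h_{m-1}(1,\dots,1)\le4^m$.

Let $m<n$. Choose a decreasing nonnegative $y\in B$ with $H(y)+T(y)\ge R_m$. After averaging its first $m$ coordinates, we have $y_1=\dots=y_m$ and $\|y\|_2^2\ge R_m^2/(2m)$. Extend $y$ by zeros and put $N=\lceil4m\gamma^2\rceil$. Since $y_j\le L/j$,
\[
D^2:=\sum_{j\le N}y_j^2\ge\frac{R_m^2}{2m}-\frac{L^2}N\ge\frac{R_m^2}{4m}.
\]

Fewer than $N$ indices satisfy $z_k>L/N$. For these put $a_k=z_k$, so that $\omega_k=1$. Independently for each other index $k$, choose a label $\tau_k$ which equals each $j\in\{1,\dots,N\}$ with probability $z_k/L$, and equals $\infty$ otherwise. Put $a_k=y_{\tau_k}$, with $y_\infty=0$. Then $u_k=z_kD^2/L$ and $\omega_k=a_k^2L^2/D^4$.

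Let $Z$ be the least positive integer such that $\#\{k:\tau_k\le j\}\le Zj$ for all $m\le j\le N$. By \eqref{chernoff}, $\PP(Z>\lambda)\le2e^{-\lambda m}$ for integers $\lambda\ge8$. Thus $\EE Z^{2m}\le C^m$.

Since $y_1=\dots=y_m$, the $i$th largest coordinate of $a$ with a finite label is at most $y_{\lceil i/Z\rceil}$. The labelled part of $a$ is therefore a sum of $Z$ disjoint vectors, each dominated by a permutation of $(y_1,\dots,y_N,0,\dots)$. Using also $my_1^2\le D^2$, we obtain
\[
\|a\|\le1+Z,\qquad \|\omega\|_1+m\|\omega\|_\infty\le N+m+(Z+1)L^2/D^2\le14Zm\gamma^2.
\]
By \eqref{sym}, the expectation in Proposition~\ref{random} is at most $C^m\gamma^{m-1}\EE Z^{2m}$.
\end{proof}

\subsection{Estimates by sampling}
The preceding proof loses $2^{m/2}$ in passing from $L_1$ to $L_2$. The next lemma avoids an exponential loss by using an $L_1$ bound in every variable.

\begin{lemma}\label{sampling}
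Let $x_1,\dots,x_N$ be independent random variables with finitely many values. Let $F(x,w)$ be a polynomial in $w\in\CC^N$ whose coefficients depend on $x$. Let $F_j$ be the coefficient of $w_j^1$ when $F$ is expanded in powers of $w_j$. Assume that:
\begin{itemize}
\item[(i)] the coefficient of $w^\alpha$ depends only on those $x_j$ with $\alpha_j>0$;
\item[(ii)] $\EE_{x_j}|F_j(x,w)|\le\eta$ for all $j$, all $w\in\TT^N$ and all values of $(x_i)_{i\ne j}$.
\end{itemize}
Let $c_A(x)$ be the coefficient of $w^A$. Then, for $1\le m\le N$ and all $\lambda_A\ge0$,
\[
\EE\sum_{|A|=m}\lambda_A|c_A|\le e^{C\log^2(2N)}\,\eta\,\Big(\sum_{|A|=m}\lambda_A^2\Big)^{1/2},
\]
where $C$ is absolute.
\end{lemma}

\begin{proof}
Let $\eta=1$. By a \emph{system on} $V\subset\{1,\dots,N\}$ we mean a polynomial satisfying (i) and (ii) in the variables indexed by $V$. Let $\Psi_l$ be the supremum of
\[
\EE\sum_{A\subset V,\,|A|=m}|c_A|\min\{|c_A|,N\}
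\]
over all $m\ge1$ and all systems with $|V|\le l$. Clearly $\Psi_1\le N$. We shall prove that
\begin{equation}\label{rec}
\Psi_{2l}\le2(N+1)(49N^2+6\Psi_l).
\end{equation}
This gives $\Psi_N\le e^{C\log^2(2N)}$, which implies the lemma. Indeed, the terms with $|c_A|\le N$ contribute at most $\|\lambda\|_2\Psi_N^{1/2}$, and the others at most $\|\lambda\|_2\Psi_N/N$.

\emph{Step 1: removing the largest coefficient.} For a system on $V$, put
\[
b_j=\int_{\TT^V}|F_j|\,dw,\qquad U_A=\sum_{j\in V\setminus A}b_j.
\]
By (i), $c_A$ is a function of $x_A=(x_j)_{j\in A}$. By (ii), $\EE b_j\le1$ and $\EE(U_A\mid x_A)\le N$. Also $|c_A|\le b_j$ for $j\in A$. Therefore
\begin{equation}\label{other}
|c_{A'}|\le U_A\qquad\text{if }|A'|=|A|,\ A'\ne A.
\end{equation}
In particular, $|c_A|\le U_A$ for all $A$ of size $m$, except possibly one maximizer of $|c_A|$. Markov's inequality gives
\[
|c_A|^2\,\PP(U_A\ge|c_A|\mid x_A)\le|c_A|\min\{|c_A|,N\}.
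\]
Thus, for $|V|\le l$ and $0\le m\le|V|$,
\begin{equation}\label{nomax}
\EE\Big(\sum_{|A|=m}|c_A|^2-\max_{|A|=m}|c_A|^2\Big)\le\Psi_l.
\end{equation}

\emph{Step 2: splitting the variables.} Let $V$ be the disjoint union of $V_1$ and $V_2$, each of size at most $l$. Fix $m_1+m_2=m\ge1$; there are at most $N+1$ choices. From now on we consider only sets $A=A_1\cup A_2$ with $A_i\subset V_i$ and $|A_i|=m_i$. Write $w=(w',w'')$ accordingly.

For fixed $x_{V_2}$ and $w''\in\TT^{V_2}$, the polynomial $F$ is a system on $V_1$. Let $c_{A_1}(w'')$ be its coefficients, and let $A_1^*=A_1^*(x,w'')$ be the first maximizer of $|c_{A_1}(w'')|$ in a fixed ordering. Define
\[
f_A=\int c_{A_1}(w'')\mathbf 1_{\{A_1\ne A_1^*\}}\overline{(w'')^{A_2}}\,dw'',\qquad
g(A_1)=\int|c_{A_1}(w'')|\mathbf 1_{\{A_1=A_1^*\}}\,dw''.
\]
Then
\begin{equation}\label{split}
|c_A|\le|f_A|+g(A_1),\qquad \EE\sum_A|f_A|^2\le\Psi_l,\qquad \sum_{A_1'\ne A_1}g(A_1')\le U_A.
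\end{equation}
The first bound is immediate. The second follows from Bessel's inequality and \eqref{nomax}. For the third, if $A_1^*\ne A_1$, then $A_1^*$ contains some $j\in V_1\setminus A_1$. Hence $|c_{A_1^*}(w'')|\le\sum_{j\in V_1\setminus A_1}\int|F_j|\,dw'$, and we integrate in $w''$. Exchanging $V_1$ and $V_2$ gives $\tilde f_A$ and $\tilde g(A_2)$ with the same three properties.

\emph{Step 3: the recursion.} Call $A$ \emph{good} if $U_A\le2N$. Given $x_A$, this has probability at least $1/2$. Therefore
\[
\EE\sum_A|c_A|\min\{|c_A|,N\}\le2\,\EE\sum_{A\text{ good}}|c_A|\min\{|c_A|,N\}.
\]
Fix $x$ for which a good set $A^0$ exists. The term of $A^0$ is at most $N\sum_jb_j$. For $A\ne A^0$ we have $|c_A|\le2N$ by \eqref{other}, so \eqref{split} gives
\[
|c_A|^2\le3|f_A|^2+3|\tilde f_A|^2+3\min\{g(A_1),2N\}\min\{\tilde g(A_2),2N\}.
\]
The last bound in \eqref{split}, applied to $A^0$, gives $\sum_{A_1}\min\{g(A_1),2N\}\le4N$, and likewise for $\tilde g$. So for every $x$ the sum over good sets is at most
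\[
N\sum_jb_j+3\sum_A|f_A|^2+3\sum_A|\tilde f_A|^2+48N^2.
\]
Its expectation is at most $49N^2+6\Psi_l$, which proves \eqref{rec}.
\end{proof}

We apply the lemma to lattices for which there are $1<p\le q<2$ such that
\begin{equation}\label{H}
c(l/k)^{1/q}\le\varphi(l)/\varphi(k)\le C(l/k)^{1/p},\qquad 1\le k\le l.
\end{equation}
Every $y\in B$ satisfies $y_k^*\le1/\varphi(k)$. Together with Lemma~\ref{Rt} and a test on indicator vectors, this shows that under \eqref{H}
\begin{equation}\label{Hcons}
L\asymp\frac n{\varphi(n)}\ge cn^{1/p'},\qquad R_m\asymp\frac m{\varphi(m)}\quad(m\le n),\qquad \sum_{k\ge N}(y_k^*)^2\le CN^{1-2/q}.
\end{equation}

\begin{theorem}\label{sharp}
Assume \eqref{H}. There is $\varepsilon_0>0$ such that, for large $n$ and $2\le m\le n^{\varepsilon_0}$,
\[
\frac{c\,\Gamma_m}{m^5\sqrt{\log n}}\le\chi_m^T\le\chi_m\le e^{C\log^2m}\,\Gamma_m.
\]
\end{theorem}

\begin{proof}
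By \eqref{Hcons} there is an integer $C_0\ge5$ such that $N=m^{C_0}$ satisfies $\sum_{k>N-m}(y_k^*)^2\le m^{-8}/4$ for all $m\ge2$ and $y\in B$. Choose $\varepsilon_0$ so small that $N^3m^5=o(\sqrt L)$ uniformly in our range. In particular $N\le n$. Write $\tilde\rho_d=\rho_d(X_N)$ and $\tilde\Gamma_d=L^{d-1}/(d!\,\tilde\rho_d)$, where $L$ still refers to $X_n$.

\emph{Step 1: short supports suffice.} Let $y\in B$, and let $y'$ consist of the first $N-m$ coordinates of $y^*$. For $0\le i\le m$, append $m-i$ coordinates equal to $m^{-4}$ to $y'$. By \eqref{tri} the result has norm at most $1+C/m$. Hence $e_i((y')^2)\le Cm^{8(m-i)}\tilde\rho_m^2$. For $d\le m$ it follows that
\[
e_d(|y|^2)\le\sum_{j\le d}e_{d-j}((y')^2)(m^{-8}/4)^j\le Cm^{8(m-d)}\tilde\rho_m^2.
\]
With $d=m$ this gives $\tilde\Gamma_m\le C\Gamma_m$. With $d=m-1$ it gives $\rho_{m-1}\le Cm^4\rho_m$. As $m^2\le L$, Proposition~\ref{signs} now yields the lower bound.

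\emph{Step 2: tetrahedral terms in small coordinates.} Fix a nonnegative $z\in B$, and call $k$ \emph{light} if $z_k\le L/N^3$. For a $d$-homogeneous polynomial $Q$, let $S(Q)=\sum_I|c_I(Q)|z^I$, where $I$ runs over the sets of $d$ light indices. We claim that
\begin{equation}\label{light}
S(Q)\le e^{C\log^2m}\,\tilde\Gamma_d\|Q\|,\qquad 1\le d\le m.
\end{equation}

Let $\|Q\|=1$, and choose $y\ge0$ in the closed unit ball of $X_N$ with $e_d(y^2)=\tilde\rho_d^2$. Assign the light indices independently and uniformly to blocks $V_1,\dots,V_N$. Call the partition \emph{balanced} if
\[
\sum_{k\in V_j}z_k\le M:=(1+1/m)L/N\qquad\text{for all }j.
\]
For $A\subset\{1,\dots,N\}$ with $|A|=d$, write $I\sim A$ if $I$ has one element in each $V_j$, $j\in A$. This event has probability $d!/N^d$.

Condition on such a placement of $I$. In each block, $I$ contributes at most $L/N^3\le L/(2mN)$. The other indices contribute a mass with mean at most $L/N$ and variance at most $L^2/N^4$. By Chebyshev's inequality and a union bound, the partition is unbalanced with conditional probability at most $4m^2/N\le1/2$. Thus
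\begin{equation}\label{bal}
\PP(I\sim A\text{ and the partition is balanced})\ge d!/(2N^d).
\end{equation}

Fix a balanced partition. Choose independent $x_j\in V_j\cup\{0\}$ with $\PP(x_j=k)=z_k/M$ for $k\in V_j$. With $\delta_0=0$, put
\[
F(x,w)=Q\Big(\sum_{j\le N}y_jw_j\delta_{x_j}\Big).
\]
Condition (i) of Lemma~\ref{sampling} holds. The blocks are disjoint, so $v=\sum_{i\ne j}y_iw_i\delta_{x_i}$ belongs to $B$ for $w\in\TT^N$. Lemma~\ref{cauchy} with $l=1$ gives
\[
\EE_{x_j}|F_j|=\frac{y_j}M\sum_{k\in V_j}z_k|\partial_kQ(v)|\le\frac{Cm^3}M,
\]
which is condition (ii). Lemma~\ref{sampling} with $\lambda_A=y^A$ yields
\[
M^{-d}\sum_{|A|=d}(y^A)^2\sum_{I\sim A}|c_I(Q)|z^I\le e^{C\log^2m}\,\tilde\rho_d/M.
\]
Averaging over the partitions and using \eqref{bal}, we get
\[
\frac{d!\,\tilde\rho_d^2}{2(NM)^d}\,S(Q)\le e^{C\log^2m}\,\tilde\rho_d/M.
\]
Since $(NM)^{d-1}\le eL^{d-1}$, this proves \eqref{light}.

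\emph{Step 3: the remaining terms.} We have $e_m(y^2)\le e_{m-j}(y^2)\|y\|_2^{2j}$ and $\|y\|_2\le C$ on $B$. Hence $\tilde\Gamma_{m-j}\le(Cm/L)^j\tilde\Gamma_m$ for $0\le j\le m$. For $Q$ homogeneous of degree $m-j$, it follows that
\begin{equation}\label{lower-degree}
S(Q)\le e^{C\log^2m}(Cm/\sqrt L)^j\,\tilde\Gamma_m\|Q\|.
\end{equation}
For $j=m$ we used $S(Q)=\|Q\|=L\tilde\Gamma_0\|Q\|$ and $m\ge2$.

Let $\mathcal B$ be the set of multi-indices $\beta$ with $\beta_k\ne1$ for every light $k$. Each monomial can be written as $z^\beta z^I$, where $\beta\in\mathcal B$ and $I$ is a set of light indices disjoint from the support of $\beta$. Its coefficient in $P$ is then $c_I(P_\beta)$. Hence $\M P(z)\le\sum_{\beta\in\mathcal B}z^\beta S(P_\beta)$.

At most $N^3$ indices are not light. With $t=1/(2N^3)$ we therefore have
\[
\sum_{\beta\in\mathcal B}t^{|\beta|}z^\beta\le(1-t)^{-N^3}\prod_k(1+2t^2z_k^2)\le C.
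\]
For $m$-homogeneous $P$ with $\|P\|\le1$, Lemma~\ref{cauchy} and \eqref{lower-degree} now give
\[
\M P(z)\le e^{C\log^2m}\,\tilde\Gamma_m\sum_{j=0}^m\big(CN^3m^5/\sqrt L\big)^j.
\]
The sum is at most $2$ for large $n$, and $\tilde\Gamma_m\le C\Gamma_m$.
\end{proof}

\subsection{Consequences for Bohr radii}
Theorem~\ref{rough} and Lemma~\ref{Rt} give, for every $t\ge1$,
\begin{equation}\label{roots}
\chi_m^{1/m}\le\frac{CL}{R_t}\quad(m\ge t),\qquad
\chi_m^{1/m}\le\frac{CL}{R_t}\sqrt{\frac tm}\,L^{-\frac1{2m}}\quad(m\le t).
\end{equation}

\begin{theorem}\label{order}
Let $X$ be a symmetric Banach sequence lattice with $\|\delta_1\|=1$, so that $L=n/\varphi(n)$. For $n\ge3$ and $J\supset\Lambda_T$, with absolute constants,
\[
c\,\frac{R_{\log(eL)}}L\le K(B_{X_n},J)\le C\,\frac{R_{\log(eL)+\log\log n}}L.
\]
If $L\ge(\log n)^\varepsilon$ for some $\varepsilon>0$, then $K(B_{X_n},J)\asymp R_{\log(eL)}/L$ with constants depending only on $\varepsilon$.
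\end{theorem}

\begin{proof}
Take $t=\log(eL)$ in \eqref{roots}. Since $xe^{-x}$ is bounded, $\chi_m^{1/m}\le CL/R_t$ for all $m$. The lower bound follows from \eqref{wiener}.

Put $u=t+\log\log n$ and $m=\lceil u\rceil+1\le3u$. If $m>n$, then $R_u\ge L/\sqrt3$ and the upper bound is trivial. Otherwise Proposition~\ref{signs} and Lemma~\ref{Rt} give $\chi_m^T\ge c^m(L/R_m)^{m-1}/\sqrt{\log n}$. By \eqref{chain},
\[
K(B_{X_n},J)\le C\frac{R_m}L\big(L\sqrt{\log n}\big)^{1/m}\le C\frac{R_u}L.
\]
The last assertion follows from $R_u\le\sqrt{u/t}\,R_t$.
\end{proof}

\begin{remark}
The term $\log\log n$ cannot simply be deleted. Wang's negative solution of Lempert's problem \cite{Wang} provides a symmetric space, not isomorphic to $\ell_1$, with $\sup_{m,n}\chi_m^{1/m}<\infty$. Its Bohr radii stay bounded below, whereas $R_{\log(eL)}/L\le\sqrt{\log(eL)/L}\to0$.
\end{remark}

For exact constants we must locate the relevant degrees. Let $W_\lambda$ be the set of integers in $[\lambda^{-1}\log n,\lambda\log n]$.

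\begin{lemma}\label{window}
Suppose there is $c>0$ such that, for each $\lambda\ge1$ and all large $n$,
\[
L\ge n^c\quad\text{and}\quad R_{\lambda\log n}\ge c\lambda^cR_{\log n}.
\]
For each $M>0$ there is $\lambda>1$ with the following property for large $n$. If $0<t\le MR_{\log n}/L$ and $t^m\chi_m\le(\log n)^{-2}$ for all $m\in W_\lambda$, then $K(B_{X_n})\ge t$.
\end{lemma}

\begin{proof}
By \eqref{roots}, $t\chi_m^{1/m}\le CM\lambda^{-c}$ for $m\ge\lambda\log n$. For $x=(\log n)/m\ge\lambda$, it gives $t\chi_m^{1/m}\le CM\sqrt x\,e^{-cx/2}$. Choose $\lambda$ so that both bounds are at most $1/4$. Then $\sum_m\chi_mt^m\le1/3+\lambda/\log n$, and \eqref{wiener} applies.
\end{proof}

\begin{theorem}\label{exact}
Let $X$ be admissible and satisfy \eqref{H}. For every $J\supset\Lambda_T$,
\[
K(B_{X_n},J)=\Big(1+O\Big(\frac{(\log\log n)^2}{\log n}\Big)\Big)\min_{1\le m\le n}\Big(\frac{m!\,\rho_m}{L^{m-1}}\Big)^{1/m}.
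\]
There is $\lambda=\lambda(X)$ such that the minimum is attained in $W_\lambda$ for large $n$.
\end{theorem}

\begin{proof}
By \eqref{H} and \eqref{Hcons}, the hypotheses of Lemma~\ref{window} hold. Since $\varphi(m)^{-m}\le\rho_m\le(CR_m/m)^m$, we have $\Gamma_m^{-1/m}\asymp R_mL^{1/m-1}$. Taking $m=\lceil\log n\rceil$ shows that the minimum $t_n$ is at most $CR_{\log n}/L$. On the other hand, $R_mL^{1/m}/R_{\log n}$ is at least $c\lambda^c$ for $m\ge\lambda\log n$, and at least $x^{-1/2}e^{cx}$ for $x=(\log n)/m\ge1$. So the minimum is attained in $W_\lambda$ once $\lambda$ is large.

The upper estimate follows from \eqref{chain} and Theorem~\ref{sharp} at the minimizing degree. For the lower estimate, put $\varepsilon=C_1(\log\log n)^2/\log n$ and $t=(1-\varepsilon)t_n$. Let $\lambda$ be given by Lemma~\ref{window}; it does not depend on $C_1$. If $C_1$ is large, Theorem~\ref{sharp} gives
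\[
t^m\chi_m\le e^{-\varepsilon m+C\log^2m}\le(\log n)^{-2},\qquad m\in W_\lambda.
\]
Hence $K(B_{X_n})\ge t$.
\end{proof}

\section{Applications to Lorentz spaces $\ell_{r,s}^n$}

Now let $X=\ell_{r,s}$, and put $\sigma=s/r$ and $\nu=1/r-1/s$. For $s\le r$ we have $L=n/\varphi(n)$. For $s>r$, H\"older's inequality gives $L=\|(k^{-\nu})_{k\le n}\|_{s'}$, because the extremal vector is decreasing. Thus
\begin{equation}\label{Lasym}
\lim_{n\to\infty}\frac{L}{n^{1/r'}}=
\begin{cases}\sigma^{1/s},&s\le r,\\ (r'/s')^{1/s'},&s>r.\end{cases}
\end{equation}

For a nonincreasing function $g\ge0$ on $(0,\infty)$, let $\|g\|_{r,s}=\|t^\nu g(t)\|_{L_s(0,\infty)}$. If $s<\infty$ and $d(v)=|\{g^s>v\}|$, then
\begin{equation}\label{cont}
\sigma\|g\|_{r,s}^s=\int_0^\infty d(v)^\sigma\,dv.
\end{equation}

\begin{lemma}\label{discrete}
There are numbers $\varepsilon_j\to0$, independent of $n$, such that for every $y\in B$ the function $g_j(t)=y^*_{j+\lceil t\rceil}$ satisfies $\|g_j\|_{r,s}\le1+\varepsilon_j$. If $s\le r$, then $\|g\|_{L_r}\le\sigma^{1/s}\|g\|_{r,s}$ for all $g$ as above, with equality for multiples of indicator functions.
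\end{lemma}

\begin{proof}
The first claim is clear for $s=\infty$. For $s<\infty$, the distribution function of $g_j$ is $(d_y-j)_+$. The claim follows from \eqref{layer}, which holds for all $s<\infty$, from \eqref{cont}, and from $\sigma\Phi(d)/d^\sigma\to1$.

For the second claim put $U(v)=\int_0^vd^\sigma\ge vd(v)^\sigma$. Since $\sigma\le1$,
\[
\|g\|_{L_r}^r=\frac1\sigma\int_0^\infty(vd(v)^\sigma)^{1/\sigma-1}d(v)^\sigma\,dv\le U(\infty)^{1/\sigma}.
\]
The equality case is a direct computation.
\end{proof}

\subsection{The case $1<r<2$}
Here the constant comes from the variational problem
\[
G_{r,s}=\sup_g\frac{1}{\|g\|_{r,s}^r}\int_0^\infty\log(1+g(t)^2)\,dt,
\]
where $g\ge0$ is nonincreasing and $0<\|g\|_{r,s}<\infty$.

For $s<\infty$, let $\psi_s$ be the least concave majorant of $v\mapsto\log(1+v^{2/s})$ on $[0,\infty)$. For $s\ge2$ it is this function itself. For $s<2$ the function is first convex and then concave. So $\psi_s$ is linear on $[0,x_s^s]$ and agrees with it afterwards, where $x_s$ maximizes $x^{-s}\log(1+x^2)$.

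\begin{lemma}\label{G}
For $1<r<2$,
\[
G_{r,s}=\begin{cases}
\sigma^{1/\sigma}\max_{x>0}x^{-r}\log(1+x^2),&1\le s\le r,\\[1mm]
\sigma^{1/\sigma}\|\psi_s'\|_{L_{\sigma'}(0,\infty)},&r<s<\infty,\\[1mm]
\pi/\sin(\pi r/2),&s=\infty.
\end{cases}
\]
For $2\le s\le\infty$, in terms of Euler's beta function,
\begin{equation}\label{beta}
\Big(\frac r2G_{r,s}\Big)^{1/r}=\Big[\frac r2\,\mathrm{Beta}\Big(\frac{2-r}{2r\nu},\frac1{2\nu}\Big)\Big]^\nu.
\end{equation}
\end{lemma}

\begin{proof}
The first case follows from Lemma~\ref{discrete}, with equality for $g=x_r\mathbf 1_{(0,1)}$. For $s=\infty$ we have $g(t)\le at^{-1/r}$ with $a=\|g\|_{r,\infty}$, and
\[
\int_0^\infty\log(1+a^2t^{-2/r})\,dt=\frac{a^r\pi}{\sin(\pi r/2)}.
\]

Let $r<s<\infty$. Then $\psi_s'\in L_{\sigma'}$, since $\sigma'>1$ and $(1-2/s)\sigma'<1$. By H\"older's inequality and \eqref{cont},
\[
\int\log(1+g^2)\,dt\le\int\psi_s(g^s)\,dt=\int\psi_s'(v)d(v)\,dv\le\sigma^{1/\sigma}\|\psi_s'\|_{\sigma'}\|g\|_{r,s}^r.
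\]
Choose $g$ with $d=(\psi_s')^{\sigma'-1}$. Then H\"older's inequality is an equality. For $s<2$, this $d$ is constant on $(0,x_s^s)$, so $g^s$ avoids that interval almost everywhere. Hence the first inequality is also an equality.

For $2\le s<\infty$, the substitution $t=v^{2/s}$ gives
\[
\|\psi_s'\|_{\sigma'}^{\sigma'}=(2/s)^{\sigma'-1}\,\mathrm{Beta}\big(\sigma'(1-r/2),\sigma'r/2\big).
\]
Since $\sigma'=1/(r\nu)$, this is \eqref{beta}. For $s=\infty$ use Euler's reflection formula.
\end{proof}

\begin{proposition}\label{rho}
Let $1<r<2$ and $G=G_{r,s}$. As $m\to\infty$, uniformly in $n\ge m^2$,
\[
\rho_m=e^{o(m)}\Big(\frac{erG}{2m}\Big)^{m/r}.
\]
For $s=r$, the factor $e^{o(m)}$ can be replaced by $m^{O(1)}$.
\end{proposition}

\begin{proof}
Take $j=\lfloor\sqrt m\rfloor$ and $\tau=(2m/(rG))^{2/r}$. By \eqref{sym} and Lemma~\ref{discrete}, every $y\in B$ satisfies
\[
e_m(|y|^2)\le\tau^{-m}(1+\tau)^j\exp\big(G(1+\varepsilon_j)^r\tau^{r/2}\big).
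\]
This is the upper bound. For $s=r$ we may take $j=0$ and $\varepsilon_j=0$.

By monotone convergence, $G$ is also the supremum over step functions $g$ with finitely many positive values $g_i$, taken on intervals of finite lengths $t_i$. Fix such a $g$. The function $\lambda^{-r}\int\log(1+\lambda^2g^2)$ tends to zero at $0$ and at $\infty$. After replacing $g$ by a multiple, we may assume that its maximum is at $\lambda=1$. Put $I=\int\log(1+g^2)$ and $\theta_i=g_i^2/(1+g_i^2)$. Differentiation gives $\sum_it_i\theta_i=rI/2$.

Let $T=2m/(rI)$, and let the vector $x$ consist of $N_i=\lfloor Tt_i\rfloor$ copies of each $g_i$. It has $O(m)$ coordinates, and $\|x\|_{r,s}\le(1+o(1))T^{1/r}\|g\|_{r,s}$. For $s=r$ the term $o(1)$ is not needed. Choose integers $m_i=\theta_iN_i+O(1)$ with sum $m$. By Stirling's formula,
\[
e_m(x^2)\ge\prod_i\binom{N_i}{m_i}g_i^{2m_i}=m^{O(1)}\prod_i(1+g_i^2)^{N_i}=m^{O(1)}e^{2m/r}.
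\]
Normalizing $x$ gives the lower bound with $I/\|g\|_{r,s}^r$ in place of $G$. Now take the supremum over $g$. For $s=r$ it is attained by a single step.
\end{proof}

\subsection{The case $2\le r<\infty$}
For $s\le r$ put $D=L/\sqrt n$. For $s>r$ put
\[
\frac1b=\frac12-\frac1s,\qquad D=\|(k^{-\nu})_{k\le n}\|_b.
\]
In the latter case $\nu b\le1$, with equality exactly when $r=2$, and
\begin{equation}\label{Dasym}
D=(1+o(1))\begin{cases}(\log n)^{1/2-1/s},&r=2<s,\\[1mm]
\big(\frac{1-2/s}{1-2/r}\big)^{1/2-1/s}n^{1/2-1/r},&2<r<s.\end{cases}
\end{equation}
In all cases $D\ge c$ and $cn/\log n\le(L/D)^2\le Cn$.

We first construct the random radii needed for $s>r$.

\begin{lemma}\label{ranks}
Let $2\le r<s\le\infty$, and let $z\in B$ be positive and decreasing. For large $n$ there is a random vector $a$ as in Proposition~\ref{random} such that always $\|a\|,\|\omega\|_1\le n^C$, and, outside an event of probability at most $\exp(-c\log^{10}n)$,
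\[
\|a\|\le1+o(1),\qquad \|\omega\|_1+(\log n)^2\|\omega\|_\infty\le(1+o(1))(L/D)^2.
\]
All estimates are uniform in $z$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/\log n$, $n_0=\lceil\varepsilon^{-20}\rceil$ and $n_1=\lceil\varepsilon^8n\rceil$. Write $z_k=k^{-\nu}\zeta_k$, so that $\|\zeta\|_s\le1$. For $s<\infty$, the bound $z_k^s\Phi(k)\le1$ gives $\zeta_k^s\le\sigma/k$. Define $L_1$ and $D_1$ so that
\[
p_k=\frac{k^{-\nu s'}}{L_1^{s'}}\quad(n_1<k\le n),\qquad q_j=\frac{(j+n_0)^{-\nu b}}{D_1^b}\quad(1\le j\le n-n_1)
\]
are probability vectors. Then $L_1\le L$, $D_1=(1+o(1))D$, $p_k\ge c/n$ and $q_j\le2/n_0$.

Both vectors decrease. The ratio $q_j/p_{j+n_1}$ also decreases, because $b>s'$ and $n_0\le n_1$. Hence the partial sums of $q$ dominate those of $p$. By the Hardy--Littlewood--P\'olya theorem \cite{HLP}, there is a doubly stochastic matrix $(d_{kj})$ with $p_k=\sum_jd_{kj}q_j$.

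For $k>n_1$ choose independent labels $\tau_k$ with $\PP(\tau_k=j)=d_{kj}$, and put $\eta_k=q_{\tau_k}/p_k$. Then $\EE\eta_k=1$ and $\eta_k\le Cn/n_0$. Define
\[
a_k=\varepsilon^3z_k\quad(k\le n_1),\qquad
a_k=\zeta_k\eta_k^{1/s}(\tau_k+n_0)^{-\nu}=D_1\zeta_kp_k^{1/b}\eta_k^{1/2}\quad(k>n_1).
\]
For $k>n_1$ we have $u_k=D_1^2\zeta_k^2p_k^{2/b}$ and $z_k=L_1p_k^{1/s'}\zeta_k$. Since $1/s'-1/b=1/2$,
\begin{equation}\label{omega}
\omega_k=\varepsilon^{-6}\quad(k\le n_1),\qquad \omega_k=(L_1/D_1)^2q_{\tau_k}\quad(k>n_1).
\end{equation}
The bounds by $n^C$ are now clear.

By \eqref{chernoff}, outside an event of probability at most $\exp(-c\varepsilon^{-10})$ we have
\[
\#\{k:\tau_k\le j\}\le(1+\varepsilon)(j+n_0)\ \text{ for all }j,\qquad
\sum_{k>n_1}q_{\tau_k}\le1+\varepsilon,\qquad \sum_{k>n_1}\zeta_k^s\eta_k\le1+\varepsilon.
\]
Indeed, the means are at most $j$, $1$ and $1$, and the summands are at most $1$, $2/n_0$ and $C\varepsilon^{12}$, respectively. The last condition is omitted for $s=\infty$.

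Assume these inequalities. Order the indices $k>n_1$ by their labels. The position $i(k)$ of $k$ is at most $(1+\varepsilon)(\tau_k+n_0)$. As $\nu>0$, the decreasing rearrangement minimizes the weighted $\ell_s$-norm. Therefore
\[
\|(a_k)_{k>n_1}\|_{r,s}\le\|(i(k)^\nu a_k)\|_s\le(1+\varepsilon)^\nu\|(\zeta_k\eta_k^{1/s})\|_s\le1+C\varepsilon.
\]
By \eqref{tri}, $\|a\|\le1+C\varepsilon$. The estimate for $\omega$ follows from \eqref{omega}, since $n_1\varepsilon^{-6}\le2\varepsilon^2n=o((L/D)^2)$.
\end{proof}

\begin{proposition}\label{large}
For $2\le r<\infty$, $1\le s\le\infty$ and $J\supset\Lambda_T$,
\[
K(B_{\ell_{r,s}^n},J)=(1+o(1))\,\frac DL\sqrt{\log n}.
\]
\end{proposition}

\begin{proof}
\emph{Upper bound.} Let $m,n\to\infty$, $j=\lfloor\sqrt m\rfloor$ and $y\in B$. We have $\sum_{k>j}(y_k^*)^2\le(1+o(1))D^2$. For $s>r$ this is H\"older's inequality. For $s\le r$ the sum is at most $n^{1-2/r}\|g_j\|_{L_r}^2$, and we use Lemma~\ref{discrete} and \eqref{Lasym}. Now \eqref{sym} with $\tau=m/D^2$ gives $\rho_m^{1/m}\le(1+o(1))D\sqrt{e/m}$.

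Apply this bound in degree $m-1$, where $m=\lceil\log n\rceil$. By Proposition~\ref{signs} and \eqref{chain},
\[
K(B_{\ell_{r,s}^n},J)\le(1+o(1))\sqrt{\frac me}\;\frac DL\Big(\frac LD\Big)^{1/m}.
\]
The last factor tends to $\sqrt e$.

\emph{Lower bound.} For $s\le r$ use \eqref{chain} and \eqref{BPS}. Let $s>r$. The vector $y_k=D^{-b/s}k^{-\nu b/2}$ belongs to $B$ and has $\|y\|_2=D$. Since $\nu b\le1$, its first $O(\log n)$ coordinates contribute $o(D^2)$ to $\|y\|_2^2$. Lemma~\ref{Rt} and Cauchy--Schwarz thus give $R_{\lambda\log n}=(1+o(1))D\sqrt{\lambda\log n}$ for each fixed $\lambda\ge1$. So Lemma~\ref{window} applies.

Fix $\lambda$ and let $m\in W_\lambda$. By symmetry and continuity, only positive decreasing $z$ matter in the definition of $\chi_m$. Apply Proposition~\ref{random} with $l=\lceil\sqrt m\rceil$ and the radii of Lemma~\ref{ranks}. The exceptional event contributes at most $n^{Cm}\exp(-c\log^{10}n)=o(1)$ to the expectation. By \eqref{sym}, uniformly on $W_\lambda$,
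\[
\chi_m\le e^{o(m)}\,n^{\frac{l-1}2}\frac{(L/D)^{m-l}}{\sqrt{(m-l)!}}
\le e^{o(m)}\,n^{-1/2}\Big(\frac LD\sqrt{\frac em}\Big)^m
\le e^{o(m)}\Big(\frac L{D\sqrt{\log n}}\Big)^m.
\]
Here we used $nD^2/L^2\le C\log n$ and then $(e\log n/m)^m\le n$. For each fixed $0<\varepsilon<1$, Lemma~\ref{window} now gives $K(B_{\ell^n_{r,s}})\ge(1-\varepsilon)D\sqrt{\log n}/L$ for large $n$.
\end{proof}

\subsection{The limits of the Bohr radii}

\begin{theorem}\label{main}
Let $1<r<\infty$, $1\le s\le\infty$ and $J\supset\Lambda_T$. Write $K_n=K(B_{\ell_{r,s}^n},J)$.
\begin{itemize}
\item[(i)] If $1<r<2$ and $s\le r$, then
\[
\lim_{n\to\infty}\frac{K_n}{(\log n/n)^{1/r'}}=\Big(\frac r2\,\max_{x>0}\frac{\log(1+x^2)}{x^r}\Big)^{1/r}.
\]
For $s=r$, the error is $O((\log\log n)^2/\log n)$.
\item[(ii)] If $1<r<2$ and $s>r$, then
\[
\lim_{n\to\infty}\frac{K_n}{(\log n/n)^{1/r'}}=\Big(\frac{s'}{r'}\Big)^{1/s'}\Big(\frac r2\,G_{r,s}\Big)^{1/r},
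\]
with $G_{r,s}$ as in Lemma~\ref{G}. For $s\ge2$ the last factor is given by \eqref{beta}.
\item[(iii)] If $r\ge2$ and $s\le r$, then
\[
\lim_{n\to\infty}\frac{K_n}{\sqrt{\log n/n}}=1.
\]
\item[(iv)] If $r=2<s$, then
\[
\lim_{n\to\infty}\frac{K_n}{(\log n)^{1-1/s}/\sqrt n}=\Big(\frac{s'}2\Big)^{1/s'}.
\]
\item[(v)] If $2<r<s$, then
\[
\lim_{n\to\infty}\frac{K_n}{\sqrt{\log n/n}}=\Big(\frac{s'}{r'}\Big)^{1/s'}\Big(\frac{1-2/s}{1-2/r}\Big)^{\frac12-\frac1s}>1.
\]
\end{itemize}
\end{theorem}

\begin{proof}
For $r<2$, condition \eqref{H} holds with $p=q=r$. By Proposition~\ref{rho}, \eqref{Lasym} and Stirling's formula, uniformly for $m\in W_\lambda$,
\[
\Big(\frac{m!\,\rho_m}{L^{m-1}}\Big)^{1/m}=\frac{1+o(1)}L\Big(\frac r2G_{r,s}\Big)^{1/r}\Big(\frac me\,n^{1/m}\Big)^{1/r'}.
\]
For $s=r$ the term $o(1)$ is $O(\log\log n/\log n)$, and $L=n^{1/r'}$. The minimum of $(m/e)n^{1/m}$ over the positive integers is $\log n+O(1)$, attained next to $\log n$. Theorem~\ref{exact}, \eqref{Lasym} and Lemma~\ref{G} now give (i) and (ii). In (i) the two factors $\sigma^{1/s}$ cancel.

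Statements (iii)--(v) follow from Proposition~\ref{large}, \eqref{Lasym} and \eqref{Dasym}. The constant in (v) equals $\|t^{-\nu}\|_{L_b(0,1)}/\|t^{-\nu}\|_{L_{s'}(0,1)}$. It exceeds $1$ because $b>s'$ and $\nu>0$.
\end{proof}

\begin{remark}\label{correction}
The final theorem of \cite{DGMMM} states the limit $1$ for $2<r\le s$. It is derived from a criterion which requires
\[
\|\mathrm{id}\colon X_n\to\ell_2^n\|\le n^{-1/2}\|\mathrm{id}\colon X_n\to\ell_1^n\|.
\]
For $s>r$ and the standard quasi-norm, these two operator norms are $D$ and $L$. Since $\sqrt n\,D/L$ tends to the constant in (v), the criterion does not apply. By Theorem~\ref{main}, for $r>2$ the limit is $1$ exactly when $s\le r$. The order estimates for Bohr radii in \cite{DGMMM} are not affected.
\end{remark}

\end{document}
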